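# A short proof of bubble tree convergence for harmonic maps into locally CAT(1) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breiner and Lakzian proved bubble tree convergence, with the energy identity and the no-neck property, for harmonic maps from a compact Riemann surface into a compact locally CAT(1) space. We give a short proof based on one competitor: on a neck, replace $u(t,\theta)$ by $u(t,\phi)$ with $\phi$ fixed. On average over $\phi$, this halves the energy. The resulting estimate gives removal of singularities, the energy identity and the no-neck property together.

## 1. Introduction

### The theorem

Let $M$ be a compact Riemann surface and $(X,d)$ a compact locally CAT(1) space. As in [BL], fix $\tau\in(0,\pi/4]$ such that closed balls of radius at most $\tau$ are convex and CAT(1). Write $E(u,\Omega)=\int_\Omega|\nabla u|^2$ for the Korevaar–Schoen energy.

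A map $u\in W^{1,2}_{\rm loc}$ is *harmonic* if each point lies in a disc $D$ with the following property: for some ball $B_r(P)\supset u(D)$ with $r<\tau$, the map $u|_D$ minimizes energy among maps $D\to\overline B_r(P)$ with the same trace. No lower bound on the size of these discs is assumed.

A *bubble tower* is a disjoint union $T=\bigsqcup\Sigma_\alpha$ indexed by a finite rooted tree. The root surface is $M$. The children $\beta$ of $\alpha$ correspond to distinct points $y_\beta\in\Sigma_\alpha\setminus\{\infty\}$, and $\Sigma_\beta$ is the sphere $T_{y_\beta}\Sigma_\alpha\cup\{\infty\}$. A conformal coordinate $z$ centred at $y_\beta$ identifies $\Sigma_\beta$ with $\mathbb C\cup\{\infty\}$.

Let $u_k:M\to X$ be a sequence of maps. For each edge $\alpha\to\beta$, choose centres $c_k\to0$ and scales $0<\lambda_k\ll s_k\ll r_k\ll1$. Starting from $u_k$ at the root, define the renormalized maps
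$$u_{k,\beta}(\zeta)=u_{k,\alpha}(c_k+\lambda_k\zeta).$$
The *neck* of this edge is the annulus $s_k\le|z-c_k|\le r_k$. The *bubble tree map* $U_k:T\to X$ agrees with the renormalized maps except on the discs
$$\{|z-c_k|<r_k\}\subset\Sigma_\alpha,\qquad \{|\zeta|>s_k/\lambda_k\}\subset\Sigma_\beta .$$
On each of these *caps*, $U_k$ is the geodesic cone over its boundary loop.

**Theorem (Breiner–Lakzian [BL]).** *Let $u_k:M\to X$ be harmonic maps with $E(u_k,M)\le\Lambda$. There are a subsequence, a bubble tower $T$ with bubble tree maps $U_k$, and a harmonic map $U=(U_\alpha):T\to X$ such that:*

1. *$U_k\to U$ uniformly on $T$, and $E(U_k,T)\to E(U,T)$;*
2. *$E(u_k,M)\to E(U,T)$;*
3. *$U_\alpha(y_\beta)=U_\beta(\infty)$ for every edge $\alpha\to\beta$.*

*Moreover, the energy and the image diameter of every neck tend to zero.*

### Previous work

For Riemannian targets, bubbling is due to Sacks and Uhlenbeck [SU], the energy identity to Jost [J], and the no-neck property to Parker [P]. For locally CAT(1) targets, the only proof I know is that of [BL], which builds on [B1, B2]. Meier, Vikman and Wenger [MVW] prove an energy identity for more general metric targets. Their result concerns infimal energies of homotopy classes, not arbitrary sequences of harmonic maps.

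### What is new

The contribution is a simpler proof of the full theorem.

| Step | In [BL] | Here |
|---|---|---|
| Minimality for small image | Quadrilateral and convexity estimates from the appendices of [B2] | One direct computation (Lemma 1) |
| $\varepsilon$-regularity | Bochner inequality for singular targets | Courant–Lebesgue and the minimum principle (Lemma 2) |
| Necks | Conformal suspension, area monotonicity, Sobolev and isoperimetric inequalities | One explicit competitor (Lemma 3) |
| Removable singularities | A second suspension on a double cover, and the conformal case from [B2] | The same neck estimate (Lemma 4) |
| Finiteness of the tree | Energy gap, centres of mass, ghost bubbles | Choice of a smallest disc (Lemma 6) |

Only two results on harmonic maps are quoted: local Lipschitz continuity, used without any estimate, and holomorphy of the Hopf differential. Both are also used in [BL]. No result of [BL] is used.

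Several ideas have classical sources. The competitor is a variational counterpart of the comparison with a radial function in [SU, Theorem 3.6] and [DT]. The iteration is Widman's hole filling [W]. Lemma 1(a) is an energy convexity inequality in the spirit of [CM]. Versions of Lemma 1(b) and (c) are known [S, B1, B2]. Rescaling so that a small fixed amount of energy remains outside is standard [P, MS].

## 2. Preliminaries

Put
$$\rho=\tau/4,\qquad \varepsilon=(\rho/128)^2 .$$
We write $D_r(x)$ for an open disc in $\mathbb C$, and $D_r=D_r(0)$. We use the following standard facts.

**(F1)** [KS, Chapter 1; B1, §3]. Sobolev maps are characterized by absolute continuity on almost every coordinate line, with speeds $|u_x|,|u_y|\in L^2$, and $|\nabla u|^2=|u_x|^2+|u_y|^2$. Thus inequalities for distances pass to energy densities by differentiation along lines. Energy is conformally invariant and lower semicontinuous under uniform convergence. Maps with equal traces can be glued.

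**(F2)** [B1, Theorem 1.3]. Harmonic maps are locally Lipschitz.

**(F3)** [B2, Lemma 3.7]. If $u$ is harmonic, then $\Phi=|u_x|^2-|u_y|^2-2i\,u_x\!\cdot u_y$ is holomorphic. The dot denotes the pull-back inner product.

In the definition of harmonicity, the radial retraction $\overline B_\tau(P)\to\overline B_r(P)$ is 1-Lipschitz. Hence $u|_D$ minimizes among all maps with its trace that are uniformly close enough to it.

**Balance.** Let $u$ be harmonic with finite energy on a disc or punctured disc centred at $0$, and write $z=e^{t+i\theta}$. Since $\Phi\in L^1$, it has at most a simple pole at $0$. So $|u_t|^2-|u_\theta|^2=\operatorname{Re}(z^2\Phi)$ has mean zero on circles about $0$. On every cylinder $Z[s,s']=[s,s']\times\mathbb R/2\pi\mathbb Z$ in the domain, therefore,
$$\iint_{Z[s,s']}|u_t|^2=\tfrac12E(u,Z[s,s']). \tag{1}$$

**Interpolation.** Let $[p,q]_s$ be the point at fraction $s$ of the geodesic from $p$ to $q$. For points in one ball of radius $\tau$, comparison with the sphere gives
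$$d([p,q]_s,[p',q']_s)\le2(1-s)\,d(p,p')+2s\,d(q,q'). \tag{2}$$
Suppose $u,v$ are Sobolev maps with $u$ continuous and $d(u,v)\le2\rho$, and $\eta$ is Lipschitz with values in $[0,1]$. Then (2) gives
$$|\nabla[u,v]_\eta|\le2|\nabla u|+2|\nabla v|+d(u,v)|\nabla\eta| . \tag{3}$$

## 3. A comparison inequality

Harmonicity only allows competitors supported in small discs. The next lemma allows any compact support. Write $\langle p,q\rangle=\cos d(p,q)$ and $|pq|=2\sin\frac12d(p,q)$, so that $|pq|^2=2-2\langle p,q\rangle$. This chordal distance gives the same speeds as $d$.

**Lemma 1.** *Let $u$ be harmonic on an open set $\Omega\subset\mathbb C$. Let $v\in W^{1,2}_{\rm loc}(\Omega,X)$ equal $u$ outside a compact set $K$.*

*(a) If $d(u,v)\le2\rho$ and $w=|uv|$, then*
$$E(v,K)-E(u,K)\ge\int\big(|\nabla w|^2-w^2|\nabla u|^2\big).$$

*(b) If $u$ takes values in $\overline B_\rho(P)$, then $f=\langle u,P\rangle$ satisfies $-\Delta f\ge f|\nabla u|^2$ weakly.*

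*(c) If $u$ and $v$ take values in $\overline B_\rho(P)$, then $E(u,K)\le E(v,K)$.*

*Proof.* **Four points.** Work in a ball of radius $\tau$. Given $p,q$ and $a\ge0$, identify the geodesic $pq$ with an arc of the unit circle. Let $p_a$ be its point $(p+aq)/N$, where
$$f=\langle p,q\rangle\ge0,\qquad N=(1+2af+a^2)^{1/2}.$$
The CAT(1) inequality says that $N\langle p_a,z\rangle\ge\langle p,z\rangle+a\langle q,z\rangle$ for every $z$ in the ball. Take a second triple $p',q',a'$ and apply this to both triples:
$$NN'\langle p_a,p'_{a'}\rangle\ge\langle p,p'\rangle+a\langle q,p'\rangle+a'\langle p,q'\rangle+aa'\langle q,q'\rangle .$$
Put $G=|p'q|^2-|pq|^2$ and $G'=|pq'|^2-|p'q'|^2$. Using $2NN'\le N^2+N'^2$, we get
$$0\le NN'|p_ap'_{a'}|^2\le|pp'|^2+aG+a'G'+(a-a')^2+aa'|qq'|^2. \tag{4}$$
The right side is nonnegative for all $a=a'\ge0$, so $G+G'\ge-2|pp'||qq'|$. Apply this last inequality to $(p,q',q,p')$ in place of $(p,q,p',q')$. The result is Reshetnyak's inequality
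$$G+G'\le|pp'|^2+|qq'|^2-(|pq|-|p'q'|)^2. \tag{5}$$

**The variation.** For now let $v$ be any Sobolev map with $d(u,v)\le2\rho$. Let $\eta$ be smooth, with values in $[0,1]$ and compact support in a disc on which $u$ minimizes. For $0<t\le1$, define $u^t(x)=p_a$, where
$$p=u(x),\qquad q=v(x),\qquad a=t\eta(x).$$
We have $p_a=[p,q]_s$ with $s$ a smooth function of $a$ and $d(p,q)$, so $u^t$ is Sobolev by (2). Also $d(u^t,u)\le t$. For small $t$, minimality gives
$$\int\big(|\nabla u^t|^2-|\nabla u|^2\big)\ge0. \tag{6}$$

Let primes denote values at a nearby point $x'$, and put $\sigma=|x-x'|^2+|pp'|^2+|qq'|^2$. In this proof $C$ may depend on $\eta$. At $t=1$, (4) shows that $\eta G+\eta'G'\ge-C\sigma$. Moreover,
$$0\le1-\frac1{NN'}=t(\eta f+\eta'f')+O(t^2).$$
Dividing (4) by $NN'$ therefore gives
$$|p_ap'_{a'}|^2-|pp'|^2\le t\big[\eta G+\eta'G'-(\eta f+\eta'f')|pp'|^2\big]+Ct^2\sigma. \tag{7}$$
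The bracket is linear in $\eta$, which lets us add up local variations.

**(a)** Choose finitely many such functions $\eta_j$ with $\sum\eta_j=1$ near $K$, and let $u_j^t$ be the corresponding variations. Sum (7) over $j$, apply (5), and pass to densities. Since $2f=2-w^2$, almost everywhere on $K$ we obtain
$$\begin{aligned}\sum_j\big(|\nabla u_j^t|^2-|\nabla u|^2\big)\le{}& t\big(|\nabla v|^2-|\nabla u|^2-|\nabla w|^2+w^2|\nabla u|^2\big)\\&+Ct^2\big(1+|\nabla u|^2+|\nabla v|^2\big).\end{aligned}$$
Each $u_j^t$ equals $u$ outside $K$. Integrate over $K$, use (6), divide by $t$, and let $t\to0$.

**(b)** Use the variation with $v\equiv P$. Then $G=-G'=2(f-f')$, so (6) and (7) give
$$\int\nabla\eta\cdot\nabla f\ge\int\eta f|\nabla u|^2 .$$
A partition of unity extends this to all nonnegative test functions.

**(c)** By approximation we may take $\eta=w^2/f$ in (b). This gives
$$\int w^2|\nabla u|^2\le\int\Big(2\frac wf\nabla w\cdot\nabla f-\frac{w^2}{f^2}|\nabla f|^2\Big)\le\int|\nabla w|^2 .$$
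Now apply (a). ∎

## 4. Discs and necks

From now on, $C$ denotes a universal constant.

**Lemma 2 (discs).** *If $u$ is harmonic on $D_r$ with energy $E\le\varepsilon$, then*
$$\operatorname{diam}u(D_{r/2})\le16\sqrt E,\qquad \operatorname{diam}u(D_{sr/2})\le\sqrt{\frac{2\pi E}{\log(1/s)}}\quad(0<s<1).$$

*Proof.* First consider a disc $D_R(y)\subset D_r$ whose image has diameter at most $\rho$. By Fubini and Cauchy–Schwarz, some concentric circle of radius between $sR$ and $R$ has image of length $\ell\le\sqrt{2\pi E/\log(1/s)}$. Let $P$ be a point of this loop. By Lemma 1(b), $\langle u,P\rangle$ is superharmonic, so the enclosed disc is mapped into $\overline B_{\ell/2}(P)$. Thus
$$\operatorname{diam}u(D_R(y))\le\rho\ \Longrightarrow\ \operatorname{diam}u(D_{sR}(y))\le\sqrt{\frac{2\pi E}{\log(1/s)}}. \tag{8}$$
It therefore suffices to prove the first estimate.

By exhaustion and scaling, assume that $r=1$ and that $u$ is continuous on $\overline D_1$. Put $\delta(x)=1-|x|$ and
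$$h(s)=\sup_{x\in D_1}\operatorname{diam}u(D_{s\delta(x)}(x)),\qquad0<s\le\tfrac12 .$$
By uniform continuity, $h$ is continuous and $h(0+)=0$.

Suppose $h(s)\le\rho$. By (8), every disc $D_{s\delta(y)/2}(y)$ has image of diameter at most $4\sqrt E$. On $D_{s\delta(x)}(x)$ we have $\delta>\delta(x)/2$, so any segment there is covered by four such discs. Hence $h(s)\le16\sqrt E<\rho$.

So $h$ never takes the value $\rho$. It follows that $h(1/2)\le16\sqrt E$. ∎

The next lemma is the main step.

**Lemma 3 (necks).** *Let $u$ be harmonic near $Z[a,b]$, where $b-a\ge4$, and write $E[s,s']=E(u,Z[s,s'])$. Assume that $E[a,b]\le\varepsilon$ and that (1) holds on all subcylinders. Then*
$$E[a,b]+\big(\operatorname{diam}u(Z[a+1,b-1])\big)^2\le C\big(E[a,a+2]+E[b-2,b]\big).$$

*Proof.* For $t\in[a+1,b-1]$, the band $Z[t-\frac14,t+\frac14]$ is covered by eight discs of radius $\frac12$ centred on its middle circle. By Lemma 2,
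$$\operatorname{diam}u\big(Z[t-\tfrac14,t+\tfrac14]\big)\le128\sqrt{E[t-1,t+1]}\le\rho. \tag{9}$$

For each angle $\phi$, put $u^\phi(t,\theta)=u(t,\phi)$. On any subcylinder $Z$,
$$\frac1{2\pi}\int_0^{2\pi}E(u^\phi,Z)\,d\phi=\frac12E(u,Z),\qquad\iint_Zd^2(u,u^\phi)\le4\pi^2E(u,Z). \tag{10}$$
The identity is (1). The inequality follows from $d(u,u^\phi)\le\int|u_\theta|\,d\theta$.

Let $[s,s']\subset[a+1,b-1]$ have length at least $2$. Define
$$\eta(t)=\min(1,\,t-s,\,s'-t),\qquad v^\phi=[u,u^\phi]_\eta\quad\text{on }Z[s,s'],$$
and set $v^\phi=u$ elsewhere. By (9), $d(u,v^\phi)\le\rho<\frac12$. So Lemma 1(a) gives
$$\tfrac34E[s,s']\le E(v^\phi,Z[s,s']).$$
On $Z[s+1,s'-1]$ we have $v^\phi=u^\phi$. On the two end bands, estimate $|\nabla v^\phi|$ by (3). Averaging over $\phi$ and using (10), we get
$$\tfrac34E[s,s']\le\tfrac12E[s,s']+C\big(E[s,s+1]+E[s'-1,s']\big).$$
Hence, for a universal constant $C_0>1$,
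$$E[s,s']\le C_0\big(E[s,s+1]+E[s'-1,s']\big). \tag{11}$$
Taking $[s,s']=[a+1,b-1]$ proves the energy bound.

Inequality (11) also says that $E[s+1,s'-1]\le\kappa E[s,s']$, where $\kappa=1-1/C_0<1$. Iterating over intervals centred at $t\in[a+1,b-1]$ gives
$$E[t-1,t+1]\le\kappa^{\min(t-a,\,b-t)-3}\,E[a,b].$$
Insert this in (9) and sum over consecutive bands covering $Z[a+1,b-1]$. The geometric series bounds the diameter by $C\sqrt{E[a,b]}$. ∎

**Lemma 4 (removable singularities).** *A finite energy harmonic map on a punctured disc extends harmonically to the disc.*

*Proof.* By (1), Lemma 3 applies near the puncture. Letting $a\to-\infty$, we get for small $r$
$$\operatorname{diam}u(D_{r/e}\setminus\{0\})\le C\sqrt{E(u,D_r\setminus\{0\})}.$$
The right side tends to $0$ with $r$. So $u$ extends continuously, with some value $P$ at $0$. The extension is Sobolev by (F1).

Choose a smaller disc $D$ about $0$ with $u(\overline D)\subset B_\rho(P)$. Let $v:D\to\overline B_\rho(P)$ be a Sobolev map with the trace of $u$, and extend it by $u$. Take logarithmic cutoffs $\eta_n$ that vanish near $0$, equal $1$ outside $D_{1/n}$, and satisfy $\int|\nabla\eta_n|^2\to0$.

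The map $[u,v]_{\eta_n}$ equals $u$ near the puncture and outside $D$. By Lemma 1(c) and (3),
$$E(u,D)\le E([u,v]_{\eta_n},D)\le E(v,D)+o(1).$$
So $u$ minimizes on $D$. ∎

## 5. Extracting bubbles

Write $\mu_u$ for the energy measure of $u$.

**Lemma 5 (limits).** *Let $\Sigma$ be $M$ or $\mathbb C$. Let $u_k$ be harmonic maps of uniformly bounded energy, whose domains eventually contain each compact subset of $\Sigma$. After passing to a subsequence, there are a finite set $S$ and a finite energy harmonic map $u:\Sigma\to X$ such that*
$$u_k\to u\ \text{ locally uniformly off }S,\qquad\mu_{u_k}\rightharpoonup\mu_u+\sum_{x\in S}m_x\delta_x,\qquad m_x\ge\varepsilon .$$
*If $\Sigma=\mathbb C$, then $u$ extends harmonically over $\infty$.*

*Proof.* Pass to a subsequence with $\mu_{u_k}\rightharpoonup\mu$, and let $S=\{x:\mu(\{x\})\ge\varepsilon\}$. By Lemma 2 and Arzelà–Ascoli, a further subsequence converges locally uniformly off $S$ to a map $u$. Lower semicontinuity gives $\mu_u\le\mu$.

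Given $x\notin S$, put $P=u(x)$. Choose a disc $D$ about $x$ with
$$\overline D\cap S=\emptyset,\qquad\mu(\partial D)=0,\qquad u(\overline D)\subset B_\rho(P).$$
Let $v:D\to\overline B_\rho(P)$ be a Sobolev map with the trace of $u$, extended by $u$. Take a slightly larger disc $D'$ and a cutoff $\eta\in C_c^\infty(D')$ equal to $1$ on $D$. For large $k$, Lemma 1(c) compares $u_k$ with $[u_k,v]_\eta$ on $D'$. By (3),
$$E(u_k,D)\le E(v,D)+C\int_{D'\setminus D}\big(|\nabla u_k|^2+|\nabla u|^2+d^2(u_k,u)|\nabla\eta|^2\big).$$
Let $k\to\infty$, and then shrink $D'$ to $D$. We obtain
$$E(u,D)\le\mu(D)\le E(v,D).$$
Thus $u$ is harmonic off $S$. Taking $v=u$ shows that $\mu=\mu_u$ off $S$. Lemma 4 extends $u$ over $S$, and over $\infty$ when $\Sigma=\mathbb C$. ∎

**Lemma 6 (one bubble).** *In the situation of Lemma 5, let $x\in S$ have mass $m$, and let $z$ be a conformal coordinate centred at $x$. After passing to a subsequence, there are $c_k\to0$ and $\lambda_k\to0$ such that the maps $v_k(\zeta)=u_k(c_k+\lambda_k\zeta)$ converge on $\mathbb C$ as in Lemma 5, with limit $v$ and masses $(m'_y)_{y\in S'}$, and the following hold.*

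*(i) Every $m'_y$ is at most $m-\varepsilon/2$.*

*(ii) The annuli $A_k(r)=\{\lambda_k/r\le|z-c_k|\le r\}$ satisfy*
$$\lim_{r\to0}\limsup_{k\to\infty}\big(E(u_k,A_k(r))+\operatorname{diam}u_k(A_k(r))\big)=0 .$$

*(iii) We have $m=E(v,\mathbb C)+\sum_{y\in S'}m'_y$ and $v(\infty)=u(x)$.*

*Proof.* Fix a coordinate disc $D$ about $x$ with $\overline D\cap S=\{x\}$ and $E(u,D)<\varepsilon/4$. For large $k$, let $D_{\lambda_k}(c_k)$ be a disc of **smallest radius** among the discs in $D$ on which $u_k$ has energy at least $m-\varepsilon/2$. It exists because the energy of a disc depends continuously on its centre and radius.

Fix a small $r>0$. For large $k$, the energy of $u_k$ exceeds $m-\varepsilon/2$ on $D_r$ and is less than $\varepsilon/4$ on $D\setminus D_r$. So $\lambda_k\le r$, and the chosen disc meets $D_r$. Hence $\lambda_k\to0$ and $c_k\to0$. Also,
$$\limsup_{k\to\infty} E\big(u_k,D\setminus D_{\lambda_k}(c_k)\big)\le E(u,D)+\varepsilon/2<\varepsilon. \tag{12}$$
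Apply Lemma 5 to the maps $v_k$.

(i) Suppose $m'_y>m-\varepsilon/2$. Then for large $k$ the disc $D_{\lambda_k/2}(c_k+\lambda_ky)\subset D$ carries energy greater than $m-\varepsilon/2$. This contradicts the choice of $\lambda_k$.

(ii) Take $r$ small, so that in particular $D_{3r}\subset D$ and $S'\cup D_1\subset D_{1/(3r)}$. By (12), and by (1) with centre $c_k$, Lemma 3 applies to $u_k$ on $A_k(er)$ for large $k$. The two end pieces of this cylinder are
$$\{r/e\le|z-c_k|\le er\}\quad\text{and}\quad\{1/(er)\le|\zeta|\le e/r\}.$$
They stay away from the atoms of the respective limit measures. Therefore
$$\limsup_{k\to\infty}\Big(E(u_k,A_k(r))+\big(\operatorname{diam}u_k(A_k(r))\big)^2\Big)\le C\Big(E(u,D_{3r})+E\big(v,\mathbb C\setminus D_{1/(3r)}\big)\Big).$$
The right side tends to $0$ with $r$.

(iii) In the identity
$$E(u_k,D_r(c_k))=E(u_k,A_k(r))+E(v_k,D_{1/r}),$$
let $k\to\infty$ and then $r\to0$. By (ii), this gives the formula for $m$.

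The points $c_k+r$ and $c_k+\lambda_k/r$ lie in $A_k(r)$. Their images under $u_k$ tend to $u(r)$ and $v(1/r)$. Letting $r\to0$ and using (ii) gives $u(x)=v(\infty)$. ∎

**Remark.** Parts (ii) and (iii) hold for any $c_k,\lambda_k\to0$ satisfying (12). So they also cover the centre-of-mass normalization of [P, BL], carried out in a conformal coordinate with renormalization constant $C_R\le\varepsilon/2$.

## 6. Proof of the theorem

**The tower.** Apply Lemma 5 on $M$. Apply Lemma 6 at each atom, then at each atom of each rescaled sequence, and so on. Every mass is at least $\varepsilon$, and by Lemma 6(i) masses drop by at least $\varepsilon/2$ in each generation. So there are at most $2\Lambda/\varepsilon$ generations, each of them finite.

After finitely many passages to subsequences, we have a bubble tower $T$, renormalized maps $u_{k,\alpha}$, and harmonic limits $U_\alpha:\Sigma_\alpha\to X$.

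**Assertions 2 and 3.** By Lemma 5, $\lim E(u_k,M)$ is the energy of the root map plus the masses on $M$. By Lemma 6(iii), each mass is the energy of its bubble plus the masses on that bubble. Summing over the tree gives assertion 2. Assertion 3 is the other half of Lemma 6(iii).

**The necks.** The *nodes* of $\Sigma_\alpha$ are its points $y_\beta$, together with $\infty$ if $\alpha$ is not the root. Let $K_\alpha(\delta)$ be the complement of the coordinate discs of radius $\delta$ about the nodes, using the coordinate $1/\zeta$ at $\infty$. By a diagonal argument, choose $\delta_k\to0$ so slowly that, for all vertices and edges,
$$\sup_{K_\alpha(\delta_k)}d(u_{k,\alpha},U_\alpha)\to0,\qquad|c_k|\le\delta_k,\qquad\lambda_k/\delta_k^2\to0. \tag{13}$$

Fix an edge $\alpha\to\beta$. For each fixed $r$, eventually $A_k(4\delta_k)\subset A_k(r)$. By Lemma 6(ii), the energy and image diameter of $u_{k,\alpha}$ on $A_k(4\delta_k)$ tend to zero. By Fubini, choose
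$$r_k\in[2\delta_k,4\delta_k],\qquad s_k\in\Big[\frac{\lambda_k}{4\delta_k},\frac{\lambda_k}{2\delta_k}\Big]$$
so that both boundary loops $\gamma$ of the neck satisfy
$$\int_0^{2\pi}|\gamma'|^2\,d\theta\le\frac{E(u_{k,\alpha},A_k(4\delta_k))}{\log2}\to0. \tag{14}$$
The neck lies in $A_k(4\delta_k)$, so its energy and image diameter tend to zero.

**The caps.** Let $\ell$ be the length of such a loop, so that $\ell^2\le2\pi\int|\gamma'|^2$. Let $P$ be within distance $\ell$ of every point of $\gamma$. One may take a point of $\gamma$, or its circumcentre as in [BL]. In polar coordinates on the unit disc, the cone over $\gamma$ is $(s,\theta)\mapsto[P,\gamma(\theta)]_s$.

Its radial speed is at most $\ell$, and by (2) its angular speed is at most $2s|\gamma'|$. So its image has diameter at most $2\ell$, and its energy is at most $\pi\ell^2+2\int|\gamma'|^2$. Both tend to zero by (14).

**Assertion 1.** The complement of the caps in $\Sigma_\alpha$ lies in $K_\alpha(\delta_k)$. There, $d(U_k,U_\alpha)\to0$ uniformly by (13). Each cap shrinks to a node, its image under $U_k$ has diameter tending to zero, and $U_\alpha$ is continuous. Hence $U_k\to U$ uniformly on $T$.

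Finally, after undoing the rescalings, the necks and the complements of the caps partition $M$ up to finitely many circles. By conformal invariance and assertion 2,
$$E(U_k,T)=E(u_k,M)-E(\text{necks})+E(\text{caps})\longrightarrow E(U,T).$$
This completes the proof. ∎
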